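\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\epsilon}{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\calG{\mathcal{G}}
\def\calM{\mathcal{M}}
\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calT{\mathcal{T}}
\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{Hyperbolic deformations of spaces of symmetric matrices}
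\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a $d$-dimensional space of real symmetric $n$-by-$n$ matrices that contains the identity, with $n\geq 3$.
Say that $S$ is stable when every analytic family of matrices with real eigenvalues that is tangent to $S$ has an analytic symmetrizer.
Following work of John and H\"ormander, Nishitani proved that a generic space $S$ is stable if $d \geq \binom{n}{2}+3$.

In this article, we find the optimal bounds. Every space $S$ is stable if $d\geq \binom{n}{2}+2$.
A generic space $S$ is stable as soon as $d \geq 5$, except when $n\equiv 0,\pm 1 \pmod 8$, where $5$ must be replaced with an explicit bound of Radon--Hurwitz type.
\end{abstract}

\section{Introduction}

Let $n\geq 3$ be an integer. For a commutative ring $R$, we write $\Mat_n(R)$ for the set of $n$-by-$n$ matrices over $R$, and $\Mats_n(R)$ and $\Mata_n(R)$ for its subsets of symmetric and of alternating matrices. The identity matrix is denoted by $I$.

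Following de Seguins Pazzis \cite{dSP1,dSP3}, a subset of $\Mat_n(\R)$ is called \textbf{weakly triangularizable} when its elements have only real eigenvalues.
Such sets are the ranges of the symbols of hyperbolic systems of first order.
The basic examples are the linear subspaces of $\Mats_n(\R)$ that contain $I$, which we call \textbf{symmetric systems}.
We ask whether a symmetric system can be bent, without losing its real eigenvalues, into something that is no longer symmetric in any basis.

\begin{Def}
Let $S$ be a symmetric system. A \textbf{hyperbolic deformation} of $S$ is a real-analytic map $X$, from a neighborhood of $0$ in some $\R^N$ to $\Mat_n(\R)$, such that:
\begin{enumerate}[(i)]
\item $X(0)=0$, and the differential $L$ of $X$ at $0$ satisfies $\R I+\im L=S$;
\item the range of $X$ is weakly triangularizable.
\end{enumerate}
It is \textbf{trivial} when there is an analytic map $H$, defined near $0$ and valued in the positive definite symmetric matrices, such that $H(z)X(z)$ is symmetric for all $z$. Then $H^{1/2}XH^{-1/2}$ is symmetric.
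The system $S$ is \textbf{stable} when all its hyperbolic deformations are trivial.
\end{Def}

The motivation is the Cauchy problem. Near a semisimple multiple eigenvalue, the analytic symbol of a hyperbolic system reduces to a block that, up to a scalar matrix, satisfies $X(0)=0$. The space $\R I+\im L$ is the localization of the system at that point, and its dimension is known as the reduced dimension.
If the localization is stable, then the block has an analytic symmetrizer. Smooth symmetrizers of the symbol yield well-posedness in $L^2$ (see \cite{Metivier}).

The subject started with John's discovery \cite{John} that double characteristics can survive every small perturbation that preserves hyperbolicity.
H\"ormander \cite{Hormander} proved that nondegenerate double characteristics always do.
Nishitani proved that $\Mats_n(\R)$ is stable (see chapter 4 of \cite{NishitaniBook}), and he obtained the following result, which is to our knowledge the best one available for general $n$ (the case $n=3$ is examined more closely in \cite{Hormander,Nishitani97}).

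\begin{theo}[Nishitani \cite{Nishitani97}]\label{theo:Nishitani}
If $d \geq \binom{n}{2}+3$, then the stable systems include a dense open subset of the set of $d$-dimensional symmetric systems.
\end{theo}

Nishitani's formulation is slightly different from ours. He takes a direction $\theta$ with $L(\theta)=I$, requires the small roots of $\lambda \mapsto \det X(z+\lambda\theta)$ to be real, and looks for analytic matrices $A,B$ with $A(0)B(0)=I$ and $AXB$ symmetric.
By Weierstrass preparation, such a map $X$ is the product of an invertible matrix with one of the form $z_0I+X'(z')$, so our positive results apply in his setting. So do our counterexamples: they already have that form, and the proofs that they are nontrivial use the symmetry of $H$ only at the origin.
The symmetrization of systems with large reduced dimension has also been studied in \cite{Nishitani94,NishitaniVaillant}, but under assumptions of diagonalizability or of pointwise symmetrizability, which are not made here.

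Theorem \ref{theo:Nishitani} leaves two problems open:
\begin{enumerate}[(1)]
\item From which dimension on is \emph{every} symmetric system stable?
\item From which dimension on is a \emph{generic} symmetric system stable?
\end{enumerate}
We will solve both. Here is the answer to the first one.

\begin{theo}\label{theo:all}
Every symmetric system of dimension at least $\binom{n}{2}+2$ is stable. There is an unstable one of dimension $\binom{n}{2}+1$.
\end{theo}

For the second one, we use an explicit genericity condition. Let $S^\bot$ be the orthogonal complement of $S$ in $\Mats_n(\R)$ for the form $(A,B)\mapsto \tr(AB)$, and let $S_\C$ and $S^\bot_\C$ be the complexified spaces.
We call $S$ \textbf{transversal} when $Aq\neq 0$ for all nonzero $A\in S_\C$ and $q\in S_\C^\bot$.
Among the symmetric systems of a given dimension, the transversal ones form a dense open subset (Lemma \ref{lemma:generic}).
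The \textbf{double locus} of $S$ is the algebraic cone
$$\Sigma:=\{A\in S_\C : \rk A\leq n-2\}.$$

\begin{theo}\label{theo:transversal}
Let $S$ be a transversal symmetric system of dimension $d$.
\begin{enumerate}[(a)]
\item If $d\geq 5$, then $S$ is stable if and only if some nonscalar matrix of $S$ has a multiple eigenvalue.
\item If $d=4$, then $\Sigma$ is a finite union of lines, and $S$ is stable if and only if each of them is spanned by a real matrix.
\end{enumerate}
\end{theo}

Let $\rho$ be the Radon--Hurwitz function: $\rho(2^{4a+c}m)=8a+2^c$ for $m$ odd and $0\leq c\leq 3$. Set
$$\nu(n):=\begin{cases}
\rho(4b)+2 & \text{if $n\in\{8b-1,8b,8b+1\}$ for some integer $b\geq 1$,}\\
5 & \text{otherwise.}
\end{cases}$$

\begin{theo}\label{theo:generic}
If $d\geq \nu(n)$, then every $d$-dimensional transversal symmetric system is stable.
If $4\leq d<\nu(n)$, then the unstable systems include a nonempty open subset of the set of $d$-dimensional symmetric systems.
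\end{theo}

Thus the quadratic bound of Theorem \ref{theo:Nishitani} can be replaced with $\nu(n)=O(\log n)$, and with nothing smaller.
Stability also gives rigidity among linear spaces, which is the form of the question that is closest to John's.

\begin{cor}\label{cor:linear}
Let $S$ be a stable symmetric system. Every weakly triangularizable linear subspace of $\Mat_n(\R)$ that contains $I$, has the same dimension as $S$ and is close enough to $S$ is conjugate to a symmetric system.
\end{cor}

Parts of our argument resemble the adapted vectors method, as it is used by de Seguins Pazzis in \cite{dSP3}.
There, a vector is adapted to a space of operators when it spans the range of no trace zero operator of that space.
Two principles govern such vectors. If the non-adapted vectors were too numerous, the operators of small rank that they produce would make the dimension too large. And a polynomial that vanishes outside of a thin set of exceptional vectors vanishes everywhere.
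Similar statements hold here for \emph{planes}, with $S^\bot$ as the space of operators, and our Confinement Lemma and Vanishing Lemma are named after their counterparts in \cite{dSP3}.
Our proofs use estimates on dimensions of varieties, and the induction runs on the order of a Taylor expansion.

Three ingredients are borrowed. The obstruction at an adapted plane is a form of the persistence of double characteristics due to John and H\"ormander. The plan of symmetrizing order by order is Nishitani's. The complex behind the Vanishing Lemma is, up to duality and a trivial summand, the one of Goto and Tachibana \cite{GotoTachibana} and J\'ozefiak \cite{Jozefiak}.

The article is laid out as follows.
\begin{itemize}
\item Section \ref{section:concepts} introduces adapted planes and states a criterion for stability. This criterion is proved in Section \ref{section:criterion}, along with Corollary \ref{cor:linear}.
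\item Section \ref{section:large} shows that non-adapted planes are rare in systems of large dimension, which yields Theorem \ref{theo:all}.
\item Section \ref{section:transversal} deals with transversal systems, and proves Theorems \ref{theo:transversal} and \ref{theo:generic}.
\item The commutative algebra is postponed to Section \ref{section:vanishing}, which does not depend on Sections \ref{section:criterion} to \ref{section:transversal}.
\end{itemize}

One question is left aside. Our criterion is necessary and sufficient for transversal systems of dimension at least $4$, but we do not know whether it is necessary for all systems.

\section{Main technical concepts, and a criterion for stability}\label{section:concepts}

Throughout, $S$ is a symmetric system of dimension $d$. A plane is a $2$-dimensional linear subspace of $\C^n$. A complex linear subspace is called real when it is spanned by real elements.

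\subsection{Adapted subspaces}

\begin{Def}
A linear subspace $W$ of $\C^n$ is \textbf{adapted} when no nonzero matrix of $S_\C^\bot$ has its range included in $W$.
A matrix of $S_\C$ is an \textbf{adapted point} when its kernel is an adapted plane.
\end{Def}

The elements of $S^\bot_\C$ have trace zero because $I\in S$, so for a line $W$ this is the notion of \cite{dSP3}, applied to $S_\C^\bot$.
Note that $S$ is transversal if and only if every nonzero matrix of $S_\C$ has an adapted kernel.

For $A\in S_\C$, let $r_W(A)$ be the bilinear form $(u,v)\mapsto u^TAv$ on $W$.
The symmetric matrices with range in $W$ are spanned by the matrices $uv^T+vu^T$ with $u,v\in W$, and $\tr\bigl(A(uv^T+vu^T)\bigr)=2u^TAv$.
Hence $W$ is adapted if and only if $r_W$ maps $S_\C$ \emph{onto} the space of symmetric bilinear forms on $W$.
Real adapted points are therefore the nondegenerate double characteristics of \cite{Hormander}.

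\subsection{The local structure of the double locus}\label{section:local}

The symmetric matrices of rank at most $n-2$ form an irreducible subvariety of codimension $3$ in $\Mats_n(\C)$. Hence
\begin{equation}\label{eq:lowerbound}
\text{every irreducible component of $\Sigma$ has dimension at least $d-3$.}
\end{equation}

Let $A_0\in S_\C$ have kernel $W$, of dimension $k$. In a basis whose last $k$ vectors span $W$, write the Gram matrix of $A\in S_\C$ as
$\begin{bmatrix} D & C \\ C^T & E\end{bmatrix}$.
At $A_0$, the block $D$ is invertible while $C$ and $E$ vanish. Setting $\sigma(A):=E-C^TD^{-1}C$, we obtain
\begin{equation}\label{eq:Schur}
G^TAG=D\oplus \sigma(A),
\end{equation}
where $G$ is an invertible matrix of rational functions of $A$ that are regular at $A_0$.
One has $\sigma(A_0)=0$, and the differential of $\sigma$ at $A_0$ is $r_W$. If $A_0$ is real, all this can be done over $\R$.

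\begin{lemma}\label{lemma:local}
Assume that $W$ is adapted.
\begin{enumerate}[(a)]
\item Near $A_0$, the matrices of $S_\C$ of rank $n-k$ form a manifold of codimension $\binom{k+1}{2}$.
\item If $A_0$ is real and $k\geq 2$, then $A_0$ is a limit of matrices of $S$ of rank $n-2$.
\item If $k=2$, then $A_0$ lies on a single irreducible component of $\Sigma$, and this component has codimension $3$. If in addition $A_0$ is real, then the real adapted points are Zariski dense in that component.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\sigma$ is a submersion at $A_0$, and $\dim\Ker A=\dim\Ker\sigma(A)$ near $A_0$. This gives (a), (b) and the first part of (c).
For the second part, the real points of $\Sigma$ near $A_0$ form a real manifold of dimension $d-3$, which is Zariski dense in the component. They are adapted because the surjectivity of $r_W$ is an open condition on $W$.
\end{proof}

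\subsection{The criterion, and two algebraic lemmas}

All our stability results will be derived from the following one.

\begin{theo}\label{theo:criterion}
If every irreducible component of $\Sigma$ contains a real adapted point, then $S$ is stable.
\end{theo}

The next two lemmas are proved in Section \ref{section:vanishing}.

\begin{lemma}[Vanishing Lemma]\label{lemma:vanishing}
Let $\Lambda : \C^m\rightarrow S_\C$ be a surjective linear map and $T : \C^m\rightarrow \Mata_n(\C)$ be a polynomial map.
Assume that each irreducible component of $\Lambda^{-1}(\Sigma)$ has a Zariski dense set of points $z$ such that $\Lambda(z)$ is an adapted point and $u^TT(z)v=0$ for all $u,v\in\Ker\Lambda(z)$.
Then $T=U\Lambda-\Lambda U^T$ for some polynomial map $U : \C^m\rightarrow\Mat_n(\C)$.
\end{lemma}

\begin{lemma}\label{lemma:irreducible}
Assume that $S$ is transversal and $d\geq 4$. Then every irreducible component of $\Sigma$ has dimension $d-3$ and contains an adapted point. If $d\geq 5$, then $\Sigma$ is irreducible.
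\end{lemma}

\section{Stability from adapted planes}\label{section:criterion}

\subsection{The obstruction at a real adapted point}

\begin{lemma}\label{lemma:obstruction}
Let $X$ be a hyperbolic deformation of $S$, with differential $L$ at $0$. Assume that
$$\tfrac12(X-X^T)=T_k+O(|z|^{k+1}),$$
where $T_k$ is homogeneous of degree $k\geq 2$.
Let $(z_0,t_0)\in\R^N\times\R$ be such that $L(z_0)-t_0I$ is an adapted point, with kernel $P$. Then $u^TT_k(z_0)v=0$ for all $u,v\in P$.
\end{lemma}

\begin{proof}
Set $Z_0:=L(z_0)$, and let $E\in\Mat_{n,2}(\R)$ have as columns an orthonormal real basis $(u,v)$ of $P$.
For $Z\in\Mat_n(\R)$ near $Z_0$, let $\Pi(Z)$ be the spectral projection associated with the two eigenvalues of $Z$ that are close to $t_0$. It is real and depends analytically on $Z$. The matrix $\Gamma:=E^T\Pi(Z)E$ is close to $I_2$, and we set
$$\Phi(Z):=\Gamma^{-1/2}\,E^TZ\,\Pi(Z)E\,\Gamma^{-1/2},$$
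with the square root given by its power series. The analytic map $\Phi$ has three properties.
\begin{itemize}
\item The eigenvalues of $\Phi(Z)$ are eigenvalues of $Z$. Indeed, $\Phi(Z)$ is similar to $\Gamma^{-1}E^TZ\Pi(Z)E$, which represents $Z$ on the range of $\Pi(Z)$ in the basis $\Pi(Z)E$.
\item One has $\Phi(Z^T)=\Phi(Z)^T$.
\item One has $\Phi(Z_0)=t_0I_2$, and the differential of $\Phi$ at $Z_0$ is $B\mapsto E^TBE$. To see this, differentiate $\Phi(Z)-t_0I_2=\Gamma^{-1/2}E^T(Z-t_0I)\Pi(Z)E\Gamma^{-1/2}$ and use $E^T(Z_0-t_0I)=0$.
\end{itemize}
Write
$$\Phi=\begin{bmatrix}\tau+a & b+\kappa\\ b-\kappa & \tau-a\end{bmatrix}.$$
Its eigenvalues are $\tau\pm\sqrt{a^2+b^2-\kappa^2}$, and $\kappa$ vanishes at symmetric matrices.

The map $X_\epsilon(z):=\epsilon^{-1}X(\epsilon z)$ is analytic in $(z,\epsilon)$ near $(z_0,0)$, with $X_0=L$.
As $P$ is adapted and $S=\R I+\im L$, the map $z\mapsto (a,b)(L(z))$ is a submersion at $z_0$, where it vanishes.
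The implicit function theorem yields points $z_\epsilon\to z_0$ such that $a$ and $b$ vanish at $Z_\epsilon:=X_\epsilon(z_\epsilon)$.
Since $Z_\epsilon$ has only real eigenvalues, it follows that $\kappa(Z_\epsilon)=0$.

The function $\kappa$ also vanishes at the symmetric part of $Z_\epsilon$, which differs from $Z_\epsilon$ by $\epsilon^{k-1}(T_k(z_0)+o(1))$.
By the mean value theorem,
$$0=\epsilon^{k-1}\bigl(u^TT_k(z_0)v+o(1)\bigr).$$
Hence $u^TT_k(z_0)v=0$, which suffices because $T_k(z_0)$ is alternating.
\end{proof}

\subsection{The inductive step}

We now assume that every irreducible component of $\Sigma$ contains a real adapted point.

\begin{claim}\label{claim:commutator}
Let $X$, $L$ and $T_k$ be as in Lemma \ref{lemma:obstruction}. Then $T_k=QL-LQ$ for some polynomial map $Q:\R^N\to\Mats_n(\R)$ that is homogeneous of degree $k-1$.
\end{claim}

\begin{proof}
The linear map $\Lambda(z,t):=L(z)-tI$ is defined over $\R$ and maps $\C^{N+1}$ onto $S_\C$. Thus $\Lambda^{-1}(\Sigma)$ is, in real coordinates, the product of $\Sigma$ with a vector space.
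By Lemma \ref{lemma:local}(c), each of its components has a Zariski dense set of real points at which $\Lambda$ is adapted.
Lemma \ref{lemma:obstruction} shows that the Vanishing Lemma applies to $T_k$, viewed as a function of $(z,t)$. So $T_k=U\Lambda-\Lambda U^T$, and by taking real parts we may assume that $U$ has real coefficients.

Euclidean division with respect to $t$ gives $U=Q(z)+\Lambda B(z,t)$, whence
$$T_k=Q\Lambda-\Lambda Q^T+\Lambda(B-B^T)\Lambda.$$
If $B\neq B^T$, the right-hand side has degree at least $2$ in $t$, whereas $T_k$ does not depend on $t$. Hence $B=B^T$ and $T_k=QL-LQ^T-t(Q-Q^T)$.
It follows that $Q=Q^T$, and we replace $Q$ with its homogeneous part of degree $k-1$.
\end{proof}

With such a map $Q$, we find
$$(I-Q)X(I-Q)^{-1}=X-(QX-XQ)(I-Q)^{-1}=X-T_k+O(|z|^{k+1}).$$
This is again a hyperbolic deformation of $S$, and its alternating part is $O(|z|^{k+1})$.

\subsection{Completing the proof of Theorem \ref{theo:criterion}}

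Let $X$ be a hyperbolic deformation of $S$. Its alternating part is $O(|z|^2)$, so we can perform the previous step for $k=2,3,\dots$ in turn.
The product of the matrices $I-Q$ converges to a matrix $F$ of formal power series, with $F(0)=I$, such that $FXF^{-1}$ is symmetric.
Then $\widehat{H}:=F^TF$ is a formal solution of the \emph{linear} system
$$H=H^T,\qquad HX=X^TH,$$
whose coefficients are convergent power series.

The ring of formal power series is flat over the ring of convergent ones, being its completion \cite[theorem 7.2]{Eisenbud}. Hence $\widehat{H}=\sum_i c_iH_i$, where the $H_i$ are finitely many convergent solutions and the $c_i$ are formal power series.
The convergent solution $H:=\sum_i c_i(0)H_i$ satisfies $H(0)=I$, so it is positive definite near $0$. Thus $X$ is trivial, and Theorem \ref{theo:criterion} is proved.

\subsection{Proof of Corollary \ref{cor:linear}}

In the Grassmannian, the weakly triangularizable spaces that contain $I$ and are not conjugate to a symmetric system form a semialgebraic set. Assume that $S$ lies in its closure.
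The Nash curve selection lemma \cite[proposition 8.1.13]{BCR} provides an analytic arc $s\mapsto S_s$ such that $S_0=S$ and $S_s$ belongs to that set for all small $s>0$.
Choose an analytic basis $(B_1(s),\dots,B_d(s))$ of $S_s$.

Then $X(z,t):=\sum_i z_iB_i(t^2)$ is a hyperbolic deformation of $S$, so it has a symmetrizer $H(z,t)$.
The terms of degree $1$ in $z$ show that every $H(0,t)B_i(t^2)$ is symmetric. Hence $H(0,t)^{1/2}$ conjugates $S_{t^2}$ to a symmetric system, a contradiction.

\section{Systems of large dimension}\label{section:large}

Here we prove Theorem \ref{theo:all}. Until Section \ref{section:optimal}, we assume that $d\geq\binom{n}{2}+2$, that is,
$$\dim S^\bot\leq n-2.$$

\subsection{Matrices of small rank in $S^\bot_\C$}

Let $\calG$ be the Grassmannian of planes, of dimension $2n-4$. For $P\in\calG$, set
$$\calT(P):=\Vect\{uy^T+yu^T : u\in P,\ y\in\C^n\}.$$
This space has dimension $2n-1$. It consists of the symmetric matrices whose bilinear form vanishes on $P^\bot\times P^\bot$, where $P^\bot:=\{y : \forall u\in P,\ y^Tu=0\}$.
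Its orthogonal complement in $\Mats_n(\C)$ is the space of matrices that vanish on $P$. Therefore, with
$$K(P):=\{A\in S_\C : P\subseteq\Ker A\}\quad\text{and}\quad j(P):=\dim\bigl(S^\bot_\C\cap\calT(P)\bigr),$$
we have
\begin{equation}\label{eq:duality}
\dim K(P)=d-(2n-1)+j(P).
\end{equation}
This is the counterpart for planes of the duality formula that is used for vectors in \cite{dSP3}.
If $j(P)=0$ then $P$ is adapted, since $\calT(P)$ contains every symmetric matrix with range in $P$.

\begin{lemma}\label{lemma:fibres}
Let $q\in\Mats_n(\C)$ be nonzero. Then $\calP(q):=\{P\in\calG : q\in\calT(P)\}$ has dimension at most $n-2$.
If $q$ is real with trace zero, then the real planes are Zariski dense in every $(n-2)$-dimensional component of $\calP(q)$.
\end{lemma}

\begin{proof}
A plane $P$ belongs to $\calP(q)$ when $P^\bot$, which has codimension $2$, is totally isotropic for $q$. This requires $\rk q\leq 4$.

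If $\rk q\leq 2$, then $q=uy^T+yu^T$ for some nonzero vectors $u,y$, and $\calP(q)$ consists of the planes that contain $u$ or $y$. It is the union of at most two projective spaces of dimension $n-2$.
If $\rk q\in\{3,4\}$, then $P^\bot$ must include the kernel of $q$, and it corresponds to a point of a smooth conic or to a line on a smooth quadric surface. Then $\calP(q)$ has dimension $1\leq n-2$.

A nonzero real symmetric matrix with trace zero is indefinite. In the first case, $u$ and $y$ can then be taken real. In the second case, the dimension equals $n-2$ only if $n=3$, and then the conic is real and has real points.
\end{proof}

\subsection{The Confinement Lemma}

For $j\geq 0$, the set $\calG_j:=\{P\in\calG : j(P)=j\}$ is locally closed.

\begin{lemma}[Confinement Lemma]
Let $\Gamma$ be an irreducible component of $\calG_j$. Then $\dim\Gamma\leq 2n-4-j$. If equality holds, then the real adapted planes are Zariski dense in $\Gamma$.
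\end{lemma}

\begin{proof}
This is clear for $j=0$, since $\calG_0$ is open and consists of adapted planes. Let $j\geq 1$, and set
$$\calZ:=\{([q],P)\in\mathbb{P}(S^\bot_\C)\times\Gamma : q\in\calT(P)\}.$$
It is a projective bundle over $\Gamma$, so it is irreducible of dimension $\dim\Gamma+j-1$.
The space $\mathbb{P}(S^\bot_\C)$ has dimension at most $n-3$, and by Lemma \ref{lemma:fibres} the fibres of $\calZ$ over it have dimension at most $n-2$.
Hence $\dim\Gamma+j-1\leq 2n-5$, which is the claimed inequality.

Assume that equality holds. Then $\calZ\to\mathbb{P}(S^\bot_\C)$ is dominant, and every component of a nonempty fibre has dimension $n-2$.
Let $\Gamma'$ be a nonempty open subset of $\Gamma$. The part of $\calZ$ that lies above $\Gamma'$ still dominates $\mathbb{P}(S^\bot_\C)$, so its image contains $[q]$ for some real $q$.
Thus $\Gamma'$ includes a dense open subset of an $(n-2)$-dimensional component of $\calP(q)$. By Lemma \ref{lemma:fibres}, the real planes of $\Gamma'$ lie in no variety of dimension $n-3$.

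On the other hand, let $P$ be a real plane that is not adapted. Then $P$ includes the range of a nonzero \emph{real} matrix $q'\in S^\bot$. As $\tr q'=0$, the rank of $q'$ is not $1$, so $P$ is the range of $q'$.
Hence all such planes lie in a variety of dimension at most $\dim\mathbb{P}(S^\bot_\C)\leq n-3$. It follows that $\Gamma'$ contains a real adapted plane.
\end{proof}

\subsection{Completing the proof of stability}

Consider the variety $\calY:=\{(A,P)\in S_\C\times\calG : P\subseteq\Ker A\}$, which projects onto $\Sigma$.
Its part $\calY_\Gamma$ above a component $\Gamma$ of $\calG_j$ is a vector bundle. By \eqref{eq:duality} and the Confinement Lemma,
$$\dim\calY_\Gamma=\dim\Gamma+d-(2n-1)+j\leq d-3.$$
In particular $\dim\calY\leq d-3$. A matrix of rank less than $n-2$ has an infinite fibre in $\calY$, so these matrices form a subset of $\Sigma$ of dimension less than $d-3$.

Let $C$ be an irreducible component of $\Sigma$. It is the closure of the image of some $\calY_\Gamma$. By \eqref{eq:lowerbound}, both $C$ and $\calY_\Gamma$ have dimension $d-3$, so $\Gamma$ achieves equality in the Confinement Lemma.
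Moreover, the pairs $(A,P)$ with $\Ker A=P$ form a nonempty open subset of $\calY_\Gamma$.
Its projection is open in $\Gamma$, and hence contains a real adapted plane $P$.

The space $K(P)$ is real, and the condition $\Ker A=P$ defines a nonempty Zariski open subset of it. So this condition is satisfied by a real matrix $A$, which is a real adapted point of $C$.
By Theorem \ref{theo:criterion}, the system $S$ is stable.

\subsection{The bound is optimal}\label{section:optimal}

Let $S$ be the space of all matrices $A'\oplus[b]$ with $A'\in\Mats_{n-1}(\R)$ and $b\in\R$. It has dimension $\binom{n}{2}+1$.
Denote by $E_{i,j}$ the matrix units. For $A\in S$, set $t:=A_{2,2}-A_{n,n}$ and
$$X(A):=A+t^2E_{1,n}+t^4E_{n,1}.$$
For each $A$, the matrix $X(A)$ is conjugate, by a diagonal matrix, to the symmetric matrix $A+|t|^3(E_{1,n}+E_{n,1})$. Hence $X$ is a hyperbolic deformation of $S$.

Assume that $H$ is a symmetrizer. At $A=tE_{2,2}$, comparing the $(1,n)$ and $(n,1)$ entries of $HX$ gives $t^2H_{1,1}=t^4H_{n,n}$. Thus $H_{1,1}(0)=0$, which is impossible because $H(0)$ is positive definite.
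This completes the proof of Theorem \ref{theo:all}.

\section{Transversal systems}\label{section:transversal}

\subsection{Transversality is generic}

\begin{lemma}\label{lemma:generic}
Among the symmetric systems of dimension $d\geq 2$, the transversal ones form a dense open subset.
\end{lemma}

\begin{proof}
Consider the Grassmannian of the $d$-dimensional subspaces of $\Mats_n(\C)$ that contain $I$.
The existence of nonzero matrices $A$ in the subspace and $q$ in its orthogonal complement such that $Aq=0$ is a Zariski closed condition, since $[A]$ and $[q]$ range over projective spaces. It suffices to check that this condition does not always hold.

The map $(B_1,\dots,B_{d-1},z)\mapsto z_0I+\sum_{i\geq 1}z_iB_i$, with values in $\Mats_n(\C)$, is a submersion wherever $(z_1,\dots,z_{d-1})\neq 0$.
By the parametric transversality theorem, for almost all $(B_1,\dots,B_{d-1})$ the space $\Vect(I,B_1,\dots,B_{d-1})$ is transversal, outside of $\C I$, to each manifold of symmetric matrices of fixed rank.
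The tangent space to such a manifold at $A$ consists of the matrices whose form vanishes on $\Ker A\times\Ker A$. So transversality at $A$ means that $\Ker A$ is adapted. Finally, the nonzero elements of $\C I$ are invertible.
\end{proof}

\subsection{A construction of nontrivial deformations}

\begin{lemma}\label{lemma:unstable}
Let $f$ be a real homogeneous polynomial on $S$ that vanishes at every matrix of $S$ with a multiple eigenvalue. Assume that $f(A_1)\neq 0$ for some adapted point $A_1\in S_\C$. Then $S$ is not stable.
\end{lemma}

\begin{proof}
Let $(u,v)$ be a basis of $P:=\Ker A_1$. As $\Mata_n(\R)$ spans $\Mata_n(\C)$, we can choose $T\in\Mata_n(\R)$ with $u^TTv\neq 0$.

For $A\in S$, let $g(A)$ be the smallest difference between two consecutive eigenvalues of $A$, counted with multiplicities.
The function $g$ is continuous and semialgebraic, and $f$ vanishes wherever $g$ does. By the {\L}ojasiewicz inequality \cite[corollary 2.6.7]{BCR}, there are an integer $r\geq 1$ and a constant $c$ such that $|f|^r\leq c\,g$ on the unit ball of $S$. Set
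$$X(A):=A+f(A)^{r+1}\,T.$$

\vskip 2mm
\noindent\textbf{Step 1. The map $X$ is a hyperbolic deformation of $S$.}\\
Its differential at $0$ is the inclusion of $S$. If $f(A)=0$, then $X(A)$ is symmetric.
If $f(A)\neq 0$ and $A$ is small, then $X(A)-A$ has operator norm less than $g(A)/2$.
As $A$ is symmetric, the eigenvalues of the matrices of the segment $[A,X(A)]$ stay in the disjoint open discs of radius $g(A)/2$ centered at the eigenvalues of $A$.
Each disc therefore contains exactly one eigenvalue of $X(A)$. That eigenvalue is real, because $X(A)$ is real and the disc is invariant under conjugation.

\vskip 2mm
\noindent\textbf{Step 2. It is not trivial.}\\
Assume that $H$ is a symmetrizer, and set $H_0:=H(0)$. The identity $HX=X^TH^T$ extends to a complex neighborhood of $0$.
We evaluate it at $\epsilon A_1$, multiply by $u^T$ on the left and by $v$ on the right, and divide by $f(\epsilon A_1)^{r+1}$. Letting $\epsilon$ tend to $0$, we find
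\begin{equation}\label{eq:H0}
u^T(H_0T+TH_0)v=0.
\end{equation}
Besides, the terms of degree $1$ in $HX=X^TH^T$ show that $H_0$ commutes with every element of $S_\C$.
Hence $H_0$ leaves $P$ invariant, and its restriction to $P$ is selfadjoint for all the forms $r_P(A)$.
Since $P$ is adapted, these are all the symmetric forms on $P$, so $H_0$ acts on $P$ as a scalar $h$, which is nonzero.
Then \eqref{eq:H0} reads $2h\,u^TTv=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theo:transversal}}

Let $S$ be transversal, and assume first that $d\geq 5$. By Lemma \ref{lemma:irreducible}, the double locus is irreducible and contains an adapted point $A_1$.

If a nonscalar matrix of $S$ has a multiple eigenvalue, then $\Sigma$ contains a nonzero real matrix, whose kernel is adapted by transversality.
Lemma \ref{lemma:local}(b) yields a matrix of $S$ of rank $n-2$, which is a real adapted point. Theorem \ref{theo:criterion} shows that $S$ is stable.
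Otherwise, as $A_1\notin\C I$, some real linear form $f$ on $S$ vanishes at $I$ but not at $A_1$. Lemma \ref{lemma:unstable} then shows that $S$ is unstable.

Assume now that $d=4$. By Lemma \ref{lemma:irreducible}, the cone $\Sigma$ is a finite union of lines, each spanned by an adapted point. If they are all real, then Theorem \ref{theo:criterion} applies.

Suppose on the contrary that $A_1$ spans a line of $\Sigma$ that is not real.
The matrices of $S$ with a multiple eigenvalue lie in finitely many subspaces: the line $\R I$, and the spaces $\R I+\R B$ where $B\in S$ spans a real line of $\Sigma$.
The complexification of none of them contains $A_1$. Indeed, if $A_1=\alpha I+\beta B$ then $\beta\neq 0$ and $-\alpha/\beta$ is an eigenvalue of $B$. It is therefore real, which makes the line $\C A_1$ real.
For each of these subspaces, we choose a real linear form that vanishes on it but not at $A_1$, and we apply Lemma \ref{lemma:unstable} to the product of these forms.

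\subsection{Proof of Theorem \ref{theo:generic}}

We need the following form of the crossing rule.

\begin{theo}[Friedland, Robbin and Sylvester \cite{FRS}]
Let $s(n)$ be the greatest dimension of a linear subspace of $\Mats_n(\R)$ whose nonzero elements all have $n$ distinct eigenvalues.
Then $s(n)=\rho(4b)$ if $n\in\{8b-1,8b,8b+1\}$ for some $b\geq 1$, and $s(n)=2$ otherwise.
\end{theo}

Thus $\nu(n)=\max(5,s(n)+2)$. If $d\geq\nu(n)$, then the trace zero matrices of $S$ form a space of dimension greater than $s(n)$, so a nonscalar matrix of $S$ has a multiple eigenvalue. If $S$ is transversal, it is stable by Theorem \ref{theo:transversal}(a).

If $5\leq d<\nu(n)$, then $d\leq s(n)+1$. So there are $d$-dimensional systems whose nonscalar elements have only simple eigenvalues, and by compactness they form an open set. Its transversal members are unstable, and they form a nonempty open set by Lemma \ref{lemma:generic}.

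There remains the case $d=4$. Set $a:=(1,2i,0)^T$ and $A_1:=aa^T\oplus I_{n-3}$, and let $S$ be spanned by $I$, by $B:=E_{2,3}+E_{3,2}$, and by the real and imaginary parts of $A_1$.
In terms of the standard basis, the kernel of $A_1$ has the basis $(-2ie_1+e_2,\,e_3)$. In that basis, the restrictions of $I$, $\overline{A_1}$ and $B$ are
$$\begin{bmatrix}-3&0\\0&1\end{bmatrix},\qquad\begin{bmatrix}-16&0\\0&0\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}0&1\\1&0\end{bmatrix}.$$
Hence $\dim S=4$ and $A_1$ is an adapted point. The line $\C A_1$ is not real.
The map $\sigma$ of \eqref{eq:Schur} is a submersion at $A_1$, so the double locus of every system close to $S$ has a point close to $A_1$, which spans a line that is not real.
The transversal systems close to $S$ are therefore unstable, by Theorem \ref{theo:transversal}(b). This completes the proof.

\section{The Vanishing Lemma and the irreducibility of the double locus}\label{section:vanishing}

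\subsection{A complex of length $3$}

Let $\Lambda:\C^m\to S_\C$ be linear and surjective, and assume that all the components of $Z:=\Lambda^{-1}(\Sigma)$ have codimension $3$.
We view $\Lambda$ as a matrix over $\calR:=\C[z_1,\dots,z_m]$, with adjugate $\adj\Lambda$, and consider the sequence of free $\calR$-modules
\begin{equation}\label{eq:complex}
0\longrightarrow\calR\overset{\alpha}{\longrightarrow}\Mats_n(\calR)\oplus\calR\overset{\beta}{\longrightarrow}\Mat_n(\calR)\overset{\gamma}{\longrightarrow}\Mata_n(\calR),
\end{equation}
where
$$\alpha(1)=(\adj\Lambda,\det\Lambda),\qquad\beta(B,c)=\Lambda B-cI,\qquad\gamma(U)=U\Lambda-\Lambda U^T.$$
Clearly $\beta\alpha=0$ and $\gamma\beta=0$. Let $\calM$ be the cokernel of $\gamma$, and $\mathfrak{a}$ be the ideal generated by the entries of $\adj\Lambda$.

\begin{lemma}\label{lemma:resolution}
The modules $\calM$ and $\calR/\mathfrak{a}$ are supported in $Z$ and have projective dimension at most $3$.
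\end{lemma}

\begin{proof}
Let us specialize \eqref{eq:complex} at a point outside of $Z$, where $\dim\Ker\Lambda\leq 1$.
There $\alpha$ is injective, since $\adj\Lambda\neq 0$.
The kernel of $\beta$ has dimension $1$: if $\Lambda$ is invertible then it consists of the pairs $(c\Lambda^{-1},c)$, and otherwise it consists of the pairs $(B,0)$ with $B$ symmetric and $\im B\subseteq\Ker\Lambda$.

Next, $\gamma$ is surjective at that point. Indeed, $\tr(T\gamma(U))=2\tr(\Lambda TU)$ for every alternating matrix $T$. So a matrix $T$ that is orthogonal to the range of $\gamma$ satisfies $\Lambda T=0$. It has rank at most $1$, and is therefore zero.
As $\binom{n+1}{2}+\binom{n}{2}=n^2$, the specialized sequence is also exact at $\Mat_n(\C)$.

We now use the following special case of the exactness criterion of Buchsbaum and Eisenbud \cite[theorem 20.9]{Eisenbud}: a complex $0\to F_3\to F_2\to F_1\to F_0$ of finite free $\calR$-modules is exact if, outside of an algebraic set of codimension at least $3$, its specializations are exact with a surjective last map.
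This applies to \eqref{eq:complex}, which is thus a free resolution of $\calM$. It also applies to the dual complex, which is thus a free resolution of $\calR/\mathfrak{a}$, since $\det\Lambda\in\mathfrak{a}$.
The statement on supports follows from the surjectivity of $\gamma$ and the non-vanishing of $\adj\Lambda$ outside of $Z$.
\end{proof}

\subsection{Proof of the Vanishing Lemma}

By Lemma \ref{lemma:local}(c), the components of $Z$ have codimension $3$, so Lemma \ref{lemma:resolution} applies.
If $\mathfrak{q}$ is an associated prime of $\calM$, then $\calM_\mathfrak{q}$ has depth $0$. The Auslander--Buchsbaum formula \cite[theorem 19.9]{Eisenbud} shows that the height of $\mathfrak{q}$ is the projective dimension of $\calM_\mathfrak{q}$, which is at most $3$.
Hence $\mathfrak{q}$ is the ideal of a component of $Z$.

An element of $\calM$ is zero if it vanishes in the localization at every associated prime. So it suffices to prove that $T$ belongs to the range of $\gamma$ over the local ring of one point of each component.

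Fix a component $C$, and a point $z_0\in C$ such that $\Lambda(z_0)$ is adapted. Over the local ring $\calR_{z_0}$, formula \eqref{eq:Schur} reads $G^T\Lambda G=\Lambda':=D\oplus\sigma$, where $G$ and $D$ are invertible.
The three entries of the symmetric $2$-by-$2$ matrix $\sigma$ vanish at $z_0$ and have independent differentials. They therefore generate a prime ideal $\mathfrak{p}$ of $\calR_{z_0}$, which is the ideal of $C$.
With $U':=G^TU(G^T)^{-1}$, written in blocks, we have
$$G^T\gamma(U)G=U'\Lambda'-\Lambda'U'^T=\begin{bmatrix}
U'_{11}D-DU'^T_{11} & U'_{12}\sigma-DU'^T_{21}\\[1mm]
U'_{21}D-\sigma U'^T_{12} & U'_{22}\sigma-\sigma U'^T_{22}
\end{bmatrix}.$$
As $D$ is invertible, these are exactly the alternating matrices whose $(n-1,n)$ entry belongs to $\mathfrak{p}$.

On a Zariski neighborhood of $z_0$ in $C$, the last two columns $u,v$ of $G$ span $\Ker\Lambda$, and the $(n-1,n)$ entry of $G^TTG$ is $u^TTv$.
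By assumption, this function vanishes on a Zariski dense subset of $C$, so it belongs to $\mathfrak{p}$. The Vanishing Lemma is proved.

\subsection{Proof of Lemma \ref{lemma:irreducible}}

Let $S$ be transversal, with $d\geq 4$. By Lemma \ref{lemma:local}(a), the nonzero matrices of $S_\C$ of rank $n-k$ form a manifold of codimension $\binom{k+1}{2}$, possibly empty.
Hence the adapted points form a set of dimension at most $d-3$, and the other points of $\Sigma$ form a set of dimension at most $\max(0,d-6)$.
With \eqref{eq:lowerbound}, this gives the first statement.

Assume that $d\geq 5$, and take for $\Lambda$ an isomorphism. By Lemma \ref{lemma:resolution}, the projective dimension of $\calR/\mathfrak{a}$ does not exceed the codimension of its support, so this ring is Cohen--Macaulay.
At an adapted point, \eqref{eq:Schur} shows that $\mathfrak{a}$ is locally generated by the entries of $\sigma$, so $\calR/\mathfrak{a}$ is regular there.
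The other points have codimension at least $2$ in $\Sigma$, because $\max(0,d-6)\leq d-5$.

By Serre's criterion \cite[theorem 18.15]{Eisenbud}, the ring $\calR/\mathfrak{a}$ is a product of normal domains, so the irreducible components of $\Sigma$ are pairwise disjoint. They are cones, and hence they all contain $0$. Therefore $\Sigma$ is irreducible.

\begin{thebibliography}{99}

\bibitem{BCR}
J. Bochnak, M. Coste, M.-F. Roy,
{Real Algebraic Geometry.}
Springer, Berlin (1998).

\bibitem{Eisenbud}
D. Eisenbud,
{Commutative Algebra with a View Toward Algebraic Geometry.}
Graduate Texts in Mathematics {\bf 150}, Springer, New York (1995).

\bibitem{FRS}
S. Friedland, J.W. Robbin, J.H. Sylvester,
{On the crossing rule.}
Comm. Pure Appl. Math. {\bf 37} (1984) 19--37.

\bibitem{GotoTachibana}
S. Goto, S. Tachibana,
{A complex associated with a symmetric matrix.}
J. Math. Kyoto Univ. {\bf 17} (1977) 51--54.

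\bibitem{Hormander}
L. H\"ormander,
{Hyperbolic systems with double characteristics.}
Comm. Pure Appl. Math. {\bf 46} (1993) 261--301.

\bibitem{John}
F. John,
{Algebraic conditions for hyperbolicity of systems of partial differential equations.}
Comm. Pure Appl. Math. {\bf 31} (1978) 89--106.

\bibitem{Jozefiak}
T. J\'ozefiak,
{Ideals generated by minors of a symmetric matrix.}
Comment. Math. Helv. {\bf 53} (1978) 595--607.

\bibitem{Metivier}
G. M\'etivier,
{$L^2$ well-posed Cauchy problems and symmetrizability of first order systems.}
J. \'Ec. polytech. Math. {\bf 1} (2014) 39--70.

\bibitem{Nishitani94}
T. Nishitani,
{Symmetrization of hyperbolic systems with real constant coefficients.}
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 21} (1994) 97--130.

\bibitem{Nishitani97}
T. Nishitani,
{Stability of symmetric systems under hyperbolic perturbations.}
Hokkaido Math. J. {\bf 26} (1997) 509--527.

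\bibitem{NishitaniBook}
T. Nishitani,
{Hyperbolic Systems with Analytic Coefficients.}
Lecture Notes in Mathematics {\bf 2097}, Springer, Cham (2014).

\bibitem{NishitaniVaillant}
T. Nishitani, J. Vaillant,
{Smoothly symmetrizable systems and the reduced dimensions II.}
Tsukuba J. Math. {\bf 27} (2003) 389--403.

\bibitem{dSP1}
C. de Seguins Pazzis,
{Spaces of triangularizable matrices.}
Acta Sci. Math. (Szeged) {\bf 91} (2025) 369--399.

\bibitem{dSP3}
C. de Seguins Pazzis,
{Spaces of triangularizable matrices (III): Perfect non-quadratically closed fields with characteristic $2$.}
2026, preprint, arXiv:2608.28863.

\end{thebibliography}
\end{document}
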